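# A short construction of an mH-separable space that is not H-separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow and Pecoraro proved in ZFC that there is a countable zero-dimensional Hausdorff space that is mH-separable (also called wH-separable) but not H-separable. We give a short elementary proof. The space is defined by one formula, and its properties follow from compactness and the Baire category theorem. In an independent final section we construct a Fréchet–Urysohn example in ZFC. Such examples were previously known only under additional axioms.

## 1. Introduction

A space is **H-separable** [BBM] if for every sequence $(D_n)$ of dense sets there are finite sets $F_n\subseteq D_n$ such that each nonempty open set meets all but finitely many $F_n$. Equivalently, $\bigcup_{n\in A}F_n$ is dense for every infinite $A\subseteq\omega$. The space is **mH-separable**, or wH-separable [GS], if this holds for every *decreasing* sequence of dense sets.

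**Previous results.** Gruenhage and Sakai [GS, Question 2.10(1)] asked whether the two properties differ. Their results imply that countable Fréchet–Urysohn spaces are mH-separable. Bardyla, Maesano and Zdomskyy [BMZ] constructed a countable Hausdorff Fréchet–Urysohn space that is not H-separable in ZFC, and a zero-dimensional one under $\mathfrak p=\mathfrak c$. They asked for a regular ZFC example that is Fréchet–Urysohn, or at least mH-separable [BMZ, Question 1.3(1)]. The main theorem of Dow and Pecoraro answers the latter question.

**Theorem A** ([DP, Theorem 1]). *There is a countable zero-dimensional Hausdorff space that is mH-separable but not H-separable.*

To our knowledge, theirs is the only previous proof. It builds the topology by a recursion of length $\mathfrak b$ with nine inductive hypotheses. It also uses a separate extension lemma, two chains of elementary submodels and a closed unbounded set. Dow and Pecoraro also obtained Fréchet–Urysohn examples of $\pi$-weight $\mathfrak b$ under each of $\mathfrak b=\mathfrak c$ and $\mathfrak p=\mathfrak b$. They left open whether a Fréchet–Urysohn example exists in ZFC.

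**What is new.** Section 2 is a complete proof of Theorem A by an explicit example. It uses no transfinite recursion, cardinal invariants or elementary submodels.

Section 3 is not needed for Theorem A. It answers the Fréchet–Urysohn question, and recovers the remaining theorems of [DP] from a single construction.

**Theorem B.** *In ZFC there is a countable zero-dimensional Hausdorff Fréchet–Urysohn space that is not H-separable. If $\mathfrak b=\mathfrak c$ or $\mathfrak p=\mathfrak b$, its $\pi$-weight is $\mathfrak b$.*

**Credit for ideas.** Branches of the binary tree are used to defeat H-separability in both [BMZ] and [DP]. Covering finite powers of a compact space, as in §2.3, is a standard argument for function spaces. In Section 3, the sets $I(x,\alpha)$ and the diagonalization along an $\omega$-chain of ordinals are adapted from [DP]. The use of a sequential modification comes from Dow [D]; see also [FGHK]. No result of these papers is used in our proofs.

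## 2. Proof of Theorem A

### 2.1. The space

Let $K=2^\omega$ be the Cantor set, let $Q\subseteq K$ be the countable dense set of eventually zero sequences, and let $P=K\setminus Q$. List the cylinders $[t]=\{r\in K:t\subseteq r\}$, for $t\in2^{<\omega}$, without repetition as $C_0,C_1,\dots$. Each point lies in infinitely many cylinders, and two distinct points lie together in only finitely many. Hence

$$\text{for every finite }S\subseteq K,\qquad |C_m\cap S|\le1\ \text{ for all large }m.\tag{1}$$

Let $X$ be the set of continuous functions $K\to\omega$. These functions have finite range, and $X$ is countable. For $y\in X$ put $C(y)=C_{\max y}$ and

$$\hat y(r)=\begin{cases}\infty&\text{if }r\in P\cap C(y),\\ y(r)&\text{otherwise.}\end{cases}$$

The map $y\mapsto\hat y$ is injective, since $\hat y$ agrees with $y$ on the dense set $Q$. **Give $X$ the topology that makes this map an embedding into the product $(\omega\cup\{\infty\})^K$**, where $\omega\cup\{\infty\}$ is the one-point compactification of $\omega$. Then $X$ is zero-dimensional and Hausdorff.

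For $x\in X$ and finite $S\subseteq K$, the set

$$U(x,S)=\{y\in X:\hat y|_S=x|_S\}=\{y\in X:\ y|_S=x|_S\ \text{ and }\ C(y)\cap S\subseteq Q\}$$

is open, because the integers are isolated in $\omega\cup\{\infty\}$. (It need not contain $x$.) The integers are also dense in $\omega\cup\{\infty\}$, and every function $S\to\omega$ extends to a member of $X$. So *every nonempty open subset of $X$ contains some $U(x,S)$.*

For $q\in Q$ let $B_q=\{y\in X:q\in C(y)\}$. We check that $B_q$ meets every $U(x,S)$. By (1), applied to $S\cup\{q\}$, there is $m\ge\max x$ with $q\in C_m$ and $C_m\cap S\subseteq\{q\}$. Change the values of $x$ to $m$ on a nonempty clopen set disjoint from $S$. The resulting function lies in $B_q\cap U(x,S)$. Thus *every $U(x,S)$ is nonempty and every $B_q$ is dense.*

### 2.2. $X$ is not H-separable

Consider the countably many dense sets $B_q$, $q\in Q$, and let $F_q\subseteq B_q$ be finite. The set

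$$G_q=\{r\in K: r\in C(y)\text{ for all }y\in F_q\}$$

is an open neighbourhood of $q$. So for each finite $E\subseteq Q$, the set $\bigcup_{q\in Q\setminus E}G_q$ is open and dense in $K$. By the Baire category theorem, some $r\in P$ lies in all these unions, and hence in $G_q$ for infinitely many $q$.

For each such $q$, every $y\in F_q$ has $\hat y(r)=\infty$. So the nonempty open set $U(0,\{r\})=\{y:\hat y(r)=0\}$ misses $F_q$ for infinitely many $q$.

### 2.3. $X$ is mH-separable

Let $D_0\supseteq D_1\supseteq\cdots$ be dense in $X$, and fix $x\in X$.

**Claim.** *There is a finite $E\subseteq Q$ such that, for every $n$ and every finite $S\subseteq K$, some $y\in D_n$ satisfies $y|_S=x|_S$ and $C(y)\cap S\subseteq E$.*

*Proof.* Suppose that $E=\varnothing$ does not work. Then there are $n_0$ and a finite $S_0$ such that

$$y\in D_{n_0}\ \text{ and }\ y|_{S_0}=x|_{S_0}\quad\Longrightarrow\quad C(y)\cap S_0\ne\varnothing.\tag{2}$$

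We show that $E=S_0\cap Q$ works. It suffices to treat $S\supseteq S_0$ and, since the $D_n$ decrease, $n\ge n_0$.

By (1), choose $m_0$ with $|C_m\cap S|\le1$ for all $m\ge m_0$. Take $r\in K\setminus S$ and $x'\in X$ with $x'|_S=x|_S$ and $x'(r)=m_0$. Pick $y\in D_n\cap U(x',S\cup\{r\})$. Then $y|_S=x|_S$ and $C(y)\cap S\subseteq Q$. Since $\max y\ge m_0$, the set $C(y)\cap S$ has at most one point. By (2), it contains a point of $S_0$. Hence $C(y)\cap S\subseteq S_0\cap Q=E$. $\square$

Write the open set $K\setminus E$ as an increasing union of compact sets $L_n$. Fix $n$, and for $y\in D_n$ consider the open set

$$V_y=\{r\in K:y(r)=x(r)\}\setminus\bigl(C(y)\cap L_n\bigr).$$

By the Claim, every finite subset of $K$ is contained in some $V_y$. So the sets $(V_y)^n$ cover the compact space $K^n$. A finite subcover gives a finite $F_n^x\subseteq D_n$ such that every $S\subseteq K$ with $|S|\le n$ is contained in $V_y$ for some $y\in F^x_n$.

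Now let $S\subseteq K$ be finite. For all large $n$ we have $|S|\le n$ and, because $E\subseteq Q$, also $S\cap P\subseteq L_n$. For such $n$, the inclusion $S\subseteq V_y$ implies $y\in U(x,S)$. Thus $U(x,S)$ meets $F_n^x$ for all large $n$.

Finally, enumerate $X=\{x_0,x_1,\dots\}$ and put $F_n=\bigcup_{i\le n}F_n^{x_i}\subseteq D_n$. Every $U(x,S)$, and therefore every nonempty open set, meets all but finitely many $F_n$. This proves Theorem A. $\blacksquare$

## 3. A Fréchet–Urysohn example in ZFC

A space is Fréchet–Urysohn if each point in the closure of a set is the limit of a sequence from that set. We write $A\subseteq^*B$, and say that $B$ almost contains $A$, if $A\setminus B$ is finite. An infinite set converges to $x$ if each neighbourhood of $x$ almost contains it.

We use the following standard facts [B]. Any family of fewer than $\mathfrak b$ functions in $\omega^\omega$ is eventually dominated by a single function. The cardinal $\mathfrak b$ is regular and uncountable. There is a sequence $(f_\alpha)_{\alpha<\mathfrak b}$ of strictly increasing functions that is strictly increasing and unbounded under eventual domination. Fix such a sequence, and keep $K,P,Q$ as above.

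### 3.1. An auxiliary topology

Let $M=\{x_0,x_1,\dots\}$ be the set of rational numbers, listed without repetition. Partition $M\setminus\{x_0\}$ into Euclidean-dense sets $M_q$, $q\in Q$. Going through the points one at a time, assign to each $a\in M_q$ a cylinder $C(a)\ni q$ that has not yet been used. Put $C(x_0)=\varnothing$. In this section let

$$B_r=\{a\in M:r\in C(a)\}\qquad(r\in K).$$

Then $B_r\cap B_{r'}$ is finite for $r\ne r'$, and $B_q$ is Euclidean-dense for $q\in Q$.

For $x\in M$ and $\alpha<\mathfrak b$ define

$$I(x,\alpha)=\bigl\{x_j\ne x:\ j<f_\alpha\bigl(\lfloor1/|x_j-x|\rfloor\bigr)\bigr\}.$$

These sets have two properties.

**(I1)** Each Euclidean neighbourhood of $x$ almost contains $I(x,\alpha)$, and $I(x,\alpha)\subseteq^*I(x,\beta)$ for $\alpha\le\beta$.

Indeed, a point $x_j\in I(x,\alpha)$ at distance at least $1/n$ from $x$ has $j<f_\alpha(n)$. The remaining points of $I(x,\alpha)$ belong to $I(x,\beta)$ if $f_\alpha\le f_\beta$ from $n$ on.

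**(I2)** If an infinite set $J$ converges to $x$ in the Euclidean topology, then $J\cap I(x,\alpha)$ is infinite for all large $\alpha$.

To see this, choose $x_{h(n)}\in J$ with $0<|x_{h(n)}-x|\le1/(n+1)$. For all large $\alpha$ there are infinitely many $n$ with $h(n)<f_\alpha(n)$. For these $n$ we have $x_{h(n)}\in I(x,\alpha)$.

By (I2), we may discard an initial segment of $(f_\alpha)$ and reindex so that

$$B_q\cap I(x,0)\text{ is infinite for all }q\in Q\text{ and }x\in M.\tag{3}$$

Let $r_\alpha\in P$ be the characteristic function of the range of $f_\alpha$. The points $r_\alpha$ are distinct.

Fix $\alpha$. By (I1), each $b=x_j\in B_{r_\alpha}$ has a Euclidean-clopen neighbourhood $N_b\subseteq M$ that contains no point of

$$\bigcup_{i<j}\bigl(\{x_i\}\cup I(x_i,\alpha)\bigr)$$

except possibly $b$. Let $W_\alpha=M\setminus\bigcup_{b\in B_{r_\alpha}}N_b$. This set is Euclidean-closed, contains $x_0$, and misses $B_{r_\alpha}$. Moreover,

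$$x\in W_\alpha\ \text{ and }\ \mu\le\alpha\quad\Longrightarrow\quad I(x,\mu)\setminus B_{r_\alpha}\subseteq^*W_\alpha.\tag{4}$$

By (I1), it suffices to check this for $\mu=\alpha$. If $x=x_i$, then $I(x,\alpha)\setminus B_{r_\alpha}$ misses every $N_{x_j}$ with $j>i$. Each of the finitely many other sets $N_b$ is closed and omits $x$, so it has finite intersection with $I(x,\alpha)$.

For $\gamma\le\mathfrak b$, let $\tau_\gamma$ be the topology generated by the Euclidean topology and the sets $W_\alpha$, $\alpha<\gamma$. Its weight is at most $|\gamma|+\aleph_0$. A sequence $\tau_\gamma$-converges to $x$ exactly when it converges to $x$ in the Euclidean topology and is eventually in each $W_\alpha\ni x$ with $\alpha<\gamma$. Write $\tau=\tau_{\mathfrak b}$.

### 3.2. Two lemmas on sequences

**Lemma 1.** *Let $\gamma<\mathfrak b$, and let $J_k\subseteq M$ be infinite for $k\in\omega$. Suppose that each $\tau_\gamma$-neighbourhood of $x$ almost contains $J_k$ for all large $k$. Then there are $s_k\in J_k$ with $s_k\to x$ in $\tau_\gamma$.*

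*Proof.* Take a local base at $x$ of size less than $\mathfrak b$. For each member $U$, choose $g_U\in\omega^\omega$ such that $J_k\setminus U\subseteq\{x_j:j<g_U(k)\}$ for all large $k$. Let $g$ eventually dominate every $g_U$, and choose $s_k\in J_k\setminus\{x_j:j<g(k)\}$. $\square$

**Lemma 2.** *Let $A\subseteq M$ and $x\in M\setminus A$. If for every $\gamma<\mathfrak b$ some sequence in $A$ converges to $x$ in $\tau_\gamma$, then some sequence in $A$ converges to $x$ in $\tau$.*

*Proof.* Call a subset of $A$ *large* if it satisfies the hypothesis on $A$. Finite sets are not large. Since the topologies increase, if a finite union is large then so is one of its terms.

Let $A_t=\{a\in A:C(a)\subseteq[t]\}$. Then $A_\varnothing=A$, and $A_t\setminus(A_{t0}\cup A_{t1})$ has at most one point. So there is $r\in K$ such that $A_{r|k}$ is large for every $k$.

Choose $\gamma_0<\mathfrak b$ with $r_\alpha\ne r$ for all $\alpha\ge\gamma_0$. Given $\gamma_k$, choose an infinite $J_k\subseteq A_{r|k}$ that converges to $x$ in $\tau_{\gamma_k}$. By (I2), choose $\gamma_{k+1}>\gamma_k$ with $J_k\cap I(x,\gamma_{k+1})$ infinite. Let $\mu=\sup_k\gamma_k<\mathfrak b$.

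Each $J_k\cap I(x,\mu)$ is infinite by (I1), and each basic $\tau_\mu$-open set belongs to $\tau_{\gamma_k}$ for all large $k$. So Lemma 1 gives $s_k\in J_k\cap I(x,\mu)$ with $s_k\to x$ in $\tau_\mu$. As $x\notin A$, this sequence takes each value only finitely often.

Now let $\alpha\ge\mu$ and $x\in W_\alpha$. Since $r_\alpha\ne r$ and $C(s_k)\subseteq[r|k]$, we have $s_k\notin B_{r_\alpha}$ for all large $k$. By (4), $s_k\in W_\alpha$ for all large $k$. Hence $s_k\to x$ in $\tau$. $\square$

### 3.3. Proof of Theorem B

**The topology.** Let $\operatorname{cl}A$ be the set of $\tau$-limits of sequences in $A$. Clearly $\operatorname{cl}\varnothing=\varnothing$, $A\subseteq\operatorname{cl}A$, and $\operatorname{cl}$ preserves finite unions.

To see that $\operatorname{cl}$ is idempotent, suppose that $a_k\in\operatorname{cl}A$ and $a_k\to x$ in $\tau$, but $x\notin\operatorname{cl}A$. After dropping finitely many terms, no $a_k$ is in $A$. Choose infinite sets $J_k\subseteq A$ that $\tau$-converge to $a_k$. They satisfy the hypothesis of Lemma 1 for every $\gamma<\mathfrak b$. Lemmas 1 and 2 then give $x\in\operatorname{cl}A$, a contradiction.

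Thus $\operatorname{cl}$ is the closure operator of a topology $\sigma\supseteq\tau$. If $s_k\to x$ in $\tau$, then every $\sigma$-closed set containing $s_k$ for infinitely many $k$ contains $x$, so $s_k\to x$ in $\sigma$. Hence $(M,\sigma)$ is Hausdorff and Fréchet–Urysohn.

**It is zero-dimensional.** Countable regular spaces are zero-dimensional, so it suffices to prove regularity. Let $A$ be $\sigma$-closed and $x\notin A$. By Lemma 2, there is $\gamma<\mathfrak b$ such that no sequence in $A$ converges to $x$ in $\tau_\gamma$.

For each $\alpha<\gamma$, choose $g_\alpha\in\omega^\omega$ such that the Euclidean ball of radius $2^{-g_\alpha(j)}$ about $x_j$ misses $W_\alpha$ whenever $x_j\notin W_\alpha$. Let $g$ eventually dominate all these functions. For $a=x_j\in A$, let $O_a$ be the open ball about $a$ of radius $\min\{2^{-g(j)},|a-x|/2\}$. Then for each $\alpha<\gamma$,

$$O_a\cap W_\alpha=\varnothing\quad\text{for all but finitely many }a\in A\setminus W_\alpha.\tag{5}$$

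The open set $O=\bigcup_{a\in A}O_a$ contains $A$. It remains to show that $x\notin\operatorname{cl}O$.

Otherwise there are $a_k\in A$ and $s_k\in O_{a_k}$ with $s_k\to x$ in $\tau$. Since $0<|a_k-x|\le2|s_k-x|$, the sequence $(a_k)$ converges to $x$ in the Euclidean topology and takes each value only finitely often. If $\alpha<\gamma$ and $x\in W_\alpha$, then eventually $s_k\in W_\alpha$, so by (5) eventually $a_k\in W_\alpha$. Thus $a_k\to x$ in $\tau_\gamma$, contrary to the choice of $\gamma$.

**It is not H-separable.** Let $q\in Q$ and $x\in M$. The set $B_q\cap I(x,0)$ is infinite by (3), and it has finite intersection with each $B_{r_\alpha}$. By (I1) and (4), it $\tau$-converges to $x$. So every $B_q$, $q\in Q$, is $\sigma$-dense.

Let $F_q\subseteq B_q$ be finite. As in §2.2, $G_q=\{r\in K:F_q\subseteq B_r\}$ is an open neighbourhood of $q$. For finite $E\subseteq Q$, the compact set

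$$T_E=K\setminus\bigcup_{q\in Q\setminus E}G_q$$

meets $Q$ only inside $E$. Hence $T_E\cap P=T_E\setminus E$ is a countable union of compact sets, and so is $T=\bigcup_E(T_E\cap P)$.

The map $P\to\omega^\omega$ that sends $r$ to the increasing enumeration of $\{n:r(n)=1\}$ is continuous. The image of $T$ is therefore bounded under eventual domination. This map sends $r_\alpha$ to $f_\alpha$, so some $r_\alpha$ lies outside $T$. Then $F_q\subseteq B_{r_\alpha}$ for infinitely many $q$, and all these $F_q$ miss the nonempty open set $W_\alpha$.

**Its $\pi$-weight.** A countable space of $\pi$-weight less than $\mathfrak b$ is H-separable. Indeed, given dense sets $D_n$, let $g$ eventually dominate the functions $n\mapsto\min\{j:x_j\in D_n\cap U\}$ for $U$ in a $\pi$-base of size less than $\mathfrak b$, and take $F_n=D_n\cap\{x_j:j\le g(n)\}$. So the $\pi$-weight of $(M,\sigma)$ lies between $\mathfrak b$ and $\mathfrak c$. This settles the case $\mathfrak b=\mathfrak c$.

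Suppose that $\mathfrak p=\mathfrak b$. By the definition of $\mathfrak p$, a countable Hausdorff space of weight less than $\mathfrak p$ is Fréchet–Urysohn. This applies to every $\tau_\gamma$ with $\gamma<\mathfrak b$, so Lemma 2 shows that $\tau$ is Fréchet–Urysohn. Hence $\sigma=\tau$, which has weight at most $\mathfrak b$. $\blacksquare$

If $\mathfrak c\le\omega_2$, then $\mathfrak b=\mathfrak c$ or $\mathfrak p=\mathfrak b$. So Theorem B contains Theorems 2 and 3 and Corollary 4 of [DP].

## References

[B] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010, 395–489.

[BBM] A. Bella, M. Bonanzinga and M. Matveev, *Variations of selective separability*, Topology Appl. 156 (2009), 1241–1252.

[BMZ] S. Bardyla, F. Maesano and L. Zdomskyy, *Selective separability properties of Fréchet–Urysohn spaces and their products*, arXiv:2305.17059.

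[D] A. Dow, *π-weight and the Fréchet–Urysohn property*, Topology Appl. 174 (2014), 56–61.

[DP] A. Dow and H. Pecoraro, *New examples in the study of selectively separable spaces*, arXiv:2509.22590.

[FGHK] R. Figueroa-Sierra, O. Guzmán, M. Hrušák and A. Kwela, *Are scales Fréchet?*, arXiv:2603.15567.

[GS] G. Gruenhage and M. Sakai, *Selective separability and its variations*, Topology Appl. 158 (2011), 1352–1359.
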